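\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bK}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bl}{\mathbf l}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
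\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}

\title{Resonances of IFFT-Equivariant Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an IFFT-algebra, the equivariant quantization with values in differential operators from $\lambda$- to $\mu$-densities exists and is unique when $\mu-\lambda$ is generic. Its behaviour at the remaining weights was known for the projective and the conformal algebras. We determine it for all IFFT-algebras, including the exceptional ones, on every irreducible module of symbols. Such a module is indexed by a Young diagram. Existence and uniqueness hold if and only if no skew subdiagram satisfies a certain symmetry, and existence holds if and only if each symmetric one has a box of a content prescribed by $\lambda$. This proves, for densities, Michel's conjecture relating resonances to invariant operators. For vector bundles we show that the conjecture is false. We replace it by a criterion valid for all irreducible bundles on the whole space of symbols of bounded degree.
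\end{abstract}

\section{Introduction}

A quantization attaches a differential operator to each principal symbol. It can be made canonical by requiring that it commute with a sufficiently large finite-dimensional Lie algebra $\g$ of vector fields on $\bR^n$. This was done for the projective algebra by Lecomte and Ovsienko \cite{LO}, and for the conformal algebra by Duval, Lecomte and Ovsienko \cite{DLO}. Boniver and Mathonet \cite{BM} extended the construction to the IFFT-algebras of Kobayashi and Nagano \cite{KN}, and \v Cap and \v Silhan \cite{CS} to all irreducible bundles. In each case the operators map sections of weight $\lambda$ to sections of weight $\mu$, and the quantization exists and is unique unless the shift $\delta=\mu-\lambda$ is \emph{critical}. At a critical shift it may still exist for some pairs $(\lambda,\mu)$, the \emph{resonances}.

For densities, the resonances are known in the projective case \cite{LO,Lec}. In the conformal case, \v Silhan \cite{Sil} found the critical shifts and Michel \cite[Theorem~4.9]{Mic} found the resonances. For general IFFT-algebras, Michel characterized the critical shifts by the existence of invariant operators on symbols \cite[Theorem~2.5]{Mic}. Guided by Kroeske's work on invariant pairings \cite{Kro}, he conjectured that the resonances are governed by invariant operators on the source space \cite[Conjecture~5.1]{Mic}. To our knowledge they have not been determined for any other IFFT-algebra.

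Our first main result, Theorem~\ref{main}, solves the problem on densities for every IFFT-algebra. The irreducible modules of symbols $\cS^\delta_\bm$ are indexed by partitions $\bm$. Two constants $\theta$ and $p$ are attached to $\g$, and the box $(i,j)$ has \emph{content} $j-1-\theta(i-1)$. Call a skew diagram $\bm/\bn$ \emph{balanced} if the multiset of its contents is invariant under $c\mapsto p(\delta-1)-c$. We prove that $\delta$ is critical for $\cS_\bm^\delta$ exactly when some nonempty $\bm/\bn$ is balanced, and that
\begin{quote}
\emph{the quantization exists on $\cS^\delta_\bm$ if and only if every nonempty balanced diagram $\bm/\bn$ has a box of content $-p\lambda$.}
\end{quote}
One formula gives a quantization in all the cases of existence, and the criterion is equivalent to the one conjectured by Michel. The projective and conformal classifications are cases of partitions with at most one and two rows. With three rows a new phenomenon occurs: some critical shifts have no resonance at all.

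Our second main result concerns vector bundles, for which the conjecture was stated. It is false there, already for first order operators on weighted vector fields in conformal geometry (Proposition~\ref{counter}). What holds for all bundles is Theorem~\ref{bundles}. The quantization exists on the whole space of symbols of degree at most $k$ if and only if the Casimir operator is diagonalizable on the operators of order at most $k$. At a critical shift this requires invariant operators both on the source and on the dual of the target, so it happens for only finitely many $\lambda$.

The use of the Casimir operator goes back to \cite{DLO,BM}, and the passage to the limit in $\delta$ to \cite{Mic}. We also rely on harmonic analysis on bounded symmetric domains. Up to a transposition, a quantization on densities is a bidifferential operator of the kind constructed by Peng and Zhang \cite{PZ}. Nakahama \cite[Section~8]{Nak} computed the top terms and the poles of these operators. He also showed that several independent operators can exist at singular weights, extending a result of Kobayashi and Pevzner \cite{KP}. This is the main difficulty, since a pole of the generic quantization does not by itself exclude another quantization. We overcome it by estimating the order of the pole twice. A central element of the enveloping algebra gives an upper bound, which drops by one if a quantization exists. An inclusion of ideals of polynomials shows that the bound is attained.

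Section~\ref{s2} translates the problem into the language of generalized Verma modules and treats arbitrary bundles. Section~\ref{s3} studies the symbols on densities and their invariant operators. The classification is proved and illustrated in Section~\ref{s4}. Section~\ref{s5} contains the counterexample, and the last section says what remains open.

The weights $\lambda,\mu$ are real. Sections and modules are complex, and we use the same letter for a Lie algebra and its complexification.

\section{Equivariant quantization for arbitrary bundles}\label{s2}

\subsection{Definitions and Michel's conjecture}

Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be an IFFT-algebra with no complex structure, as in \cite{Mic}. Its complexification is simple, and it acts on $\bR^n=\g_{-1}$ by constant, linear and quadratic vector fields. We set $\mathfrak p=\g_0\oplus\g_1$ and write $\cP=\bigoplus_k\cP_k$ for the symmetric algebra of $\g_{-1}$.

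Let $V,W$ be irreducible finite-dimensional $\g_0$-modules, and let $\cF^\lambda$ be the module of $\lambda$-densities. We denote by $\cD^{\lambda,\mu}_k$ the module of differential operators of order at most $k$ from $\Gamma(V)\otimes\cF^\lambda$ to $\Gamma(W)\otimes\cF^\mu$. Their principal symbols form the module
\[
\cS^\delta_k=\Gamma(\cP_k\otimes V^*\otimes W)\otimes\cF^\delta,\qquad\delta=\mu-\lambda .
\]
A $\g_0$-submodule $B\subset\cP_k\otimes V^*\otimes W$ is said to have degree $k$. It defines a submodule $\cB\subset\cS_k^\delta$.

\begin{Definition}
A \emph{quantization} on $\cB$ is a $\g$-morphism $\cB\to\cD^{\lambda,\mu}_k$ whose composition with the principal symbol is the identity of $\cB$.
\end{Definition}

Quantizations, and invariant maps between symbols which lower the degree, are differential operators with constant coefficients \cite{LO}, \cite[Section~2]{Mic}.

Suppose that $\cB$ admits a nonzero invariant operator to a module of symbols $\cC$ of lower degree. Part~2 of \cite[Conjecture~5.1]{Mic} asserts that a quantization exists on $\cB$ if and only if
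\begin{itemize}
\item[(M)] there is an invariant differential operator on $\Gamma(V)\otimes\cF^\lambda$ whose principal symbol lies in a module $\cA$ such that nonzero $(\g_{-1}\oplus\g_0)$-invariant differential operators exist from $\cB$ to $\cA$, but not from $\cC$ to $\cA$.
\end{itemize}
When there are several modules $\cC$, the last condition is imposed on each of them, as the conformal classification requires.

\subsection{Generalized Verma modules}

Choose a Borel subalgebra in $\mathfrak p$. Let $\omega$ be the fundamental weight of the simple root that belongs to $\g_1$, and let $\bC_a$ be the character of $\mathfrak p$ of weight $-a\omega$. The sum of the roots of $\g_1$ is $p\omega$ for an integer $p$. We use the parameters
\begin{equation}\label{param}
\alpha=p\lambda,\qquad\beta=p(1-\mu),\qquad x=\alpha+\beta=p(1-\delta).
\end{equation}
For a $\mathfrak p$-module $N$, put $\Ind N=U(\g)\otimes_{U(\mathfrak p)}N\simeq\cP\otimes N$.

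An identity between differential operators with polynomial coefficients holds on smooth functions if and only if it holds on the distributions supported at the origin. We may therefore replace the smooth coefficients of symbols and operators by such distributions. Then $\cB$ becomes the generalized Verma module $M(B)=\Ind(B\otimes\bC_x)$, and $\cD^{\lambda,\mu}$ becomes
\[
M'\otimes M''\simeq\Ind(M'\otimes W\otimes\bC_\beta),\qquad M'=\Ind(V^*\otimes\bC_\alpha),\quad M''=\Ind(W\otimes\bC_\beta).
\]
Here $M'$ is the space of linear forms on the jets at $0$ of the source, $M''$ is the space of distributional sections of the target supported at $0$, and the order of an operator is its degree in $M'$.

A $\g_0$-morphism from $B\otimes\bC_x$ to a $\g$-module will be called a \emph{singular map} if its image is killed by $\g_1$. From now on we omit the twist $\bC_x$. Singular maps correspond to $\g$-morphisms defined on $M(B)$. A vector of $M'\otimes M''$ is a polynomial $F(\xi,\eta)$ with values in $V^*\otimes W$. Its \emph{symbol} is its class modulo the image of $\g_{-1}$, that is, $F(\xi,-\xi)$. We obtain the following dictionary.
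\begin{itemize}
\item Quantizations on $\cB$ are the singular maps $B\to M'\otimes M''$ whose symbol is the identity of $B$.
\item Invariant operators $\cB\to\cC$ are the elements of $\Hom_\g(M(B),M(C))$.
\item Invariant operators of order $h$ from $\Gamma(V)\otimes\cF^\lambda$ to sections of irreducible bundles correspond to the vectors of degree $h$ in $M'$ killed by $\g_1$. The same holds for $\Gamma(W^*)\otimes\cF^{1-\mu}$ and $M''$.
\end{itemize}

\subsection{Deformation of the shift}

Keep $\alpha$ fixed and replace $\beta$ by $\beta+t$. Let $\bK=\bC(t)$, and let $\bA\subset\bK$ be the ring of functions regular at $t=0$. For a finite-dimensional graded $\mathfrak p$-submodule $N$ of $M'\otimes W$, put $X_t=\Ind(N\otimes\bC_{\beta+t})$. Its underlying space is independent of $t$, and the action is polynomial in $t$. So it defines modules $X_\bA\subset X_\bK$. They are filtered by the deformed modules $M_t(C)$, where $C$ runs over the irreducible components of $N$ by increasing degree.

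The Casimir operator $\Omega$ acts on $M_t(C)$ by a scalar $\kappa_C(t)$. If $B$ and $C$ have different degrees, then $\kappa_B-\kappa_C$ is a nonconstant affine function of $t$. Hence $X_\bK$ is the direct sum of the $M_\bK(C)$, and each component $B$ of $N$ has a unique singular map
\[
q^B_t:\ B\to X_\bK
\]
with symbol the identity. This is the generic quantization of \cite{BM,CS}. If it is regular at $t=0$, then $q_0^B$ is a quantization. We write $\iota$ for the inclusion $B\subset N\subset X_t$. The next lemma is a form of the limit argument of \cite{Mic}.

\begin{Lemma}\label{pole}
Let $Y$ be a $\g$-module over $\bA$ with a finite filtration by modules $M_\bA(C)$. Let $y:B\to Y\otimes\bK$ be a $\g_0$-morphism such that $\g_1y(B)\subset Y$. If $y$ has a pole at $t=0$, then $\Hom_\g(M(B),M(C))\neq0$ for one of these $C$. In particular, if $q_t^B$ has a pole, there is a nonzero invariant operator $\cB\to\cC$ for a component $C$ of $N$ of lower degree.
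\end{Lemma}
\begin{proof}
The leading coefficient of $y$ is a nonzero singular map $B\to Y/tY$. Project it to the highest quotient of the filtration that it reaches. For the last assertion, take $y=q^B_t-\iota$.
\end{proof}

\subsection{A criterion for the whole space of symbols}

\begin{Theorem}\label{bundles}
For any IFFT-algebra, any $V,W$ and any $k$, the following are equivalent:
\begin{enumerate}
\item[(a)] a quantization exists on $\cS_j^\delta$ for all $j\le k$;
\item[(b)] the Casimir operator is diagonalizable on $\cD_k^{\lambda,\mu}$;
\item[(c)] on symbols of degree at most $k$, the generic quantization for the weights $(\lambda,\lambda+\delta')$ has a limit as $\delta'\to\delta$.
\end{enumerate}
Suppose that they hold, and that there is a nonzero invariant operator $\cS_j^\delta\to\cS_i^\delta$ with $i<j\le k$. Then both $\Gamma(V)\otimes\cF^\lambda$ and $\Gamma(W^*)\otimes\cF^{1-\mu}$ carry an invariant operator of order between $1$ and $j$. For such a shift $\delta$, this leaves finitely many values of $\lambda$.
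\end{Theorem}
\begin{proof}
Let $N$ be the part of degree at most $k$ of $M'\otimes W$. The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are clear. Assume (b). By induction on $k$, the submodule of $X_\bA$ generated in degrees less than $k$ is the direct sum of the $M_\bA(C)$. For $B$ irreducible of degree $k$, write $(\Omega-\kappa_B)\iota=\sum_Cn_C$, where $n_C$ has values in $M_\bA(C)$. Then
\[
q_t^B=\iota+\sum_C\frac{n_C}{\kappa_B-\kappa_C}.
\]
Let $E$ be the set of those $C$ for which $\kappa_C(0)=\kappa_B(0)$. Let $F$ be the value at $t=0$ of the right hand side with the terms $C\in E$ removed. At $t=0$ we have $(\Omega-\kappa_B)F=\sum_{C\in E}n_C$ and $(\Omega-\kappa_B)^2F=0$. By (b), $n_C$ vanishes at $t=0$ for each $C\in E$. The denominators have simple zeros, so (c) holds.

For the second part, choose an irreducible $B$ of degree $j$ on which the given operator is nonzero. Let $d$ be its multiplicity in $\cP_j\otimes V^*\otimes W$. By (a), the singular maps $B\to M'\otimes M''$ form a space of dimension greater than $d$. Their components of bidegree $(0,j)$ lie in a space of dimension $d$. So some nonzero singular map has no such component. Its first nonzero component has bidegree $(h,j-h)$ with $1\le h\le j$, and is killed by $\g_1\otimes1$. Thus $M'$ has a nonzero vector of degree $h$ killed by $\g_1$. The same argument applies to $M''$. Finally, such a vector forces an equality of Casimir eigenvalues. This determines $\alpha$ for each of the finitely many components of $\cP_h\otimes V^*$.
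\end{proof}

\section{Symbols on densities and their invariant operators}\label{s3}

In this section and the next one, $V$ and $W$ are trivial. We write $M_\alpha=M'$ and $M_\beta=M''$.

\subsection{Decomposition of the symbols}\label{s31}

Let $\gamma_1,\dots,\gamma_r$ be Harish-Chandra's strongly orthogonal roots in $\g_1$, with $\gamma_1$ simple. By \cite{Sch}, $\cP$ is the multiplicity free sum of irreducible $\g_0$-modules $\cP_\bm$ of highest weights $-\sum m_i\gamma_i$, where $\bm$ runs over the partitions with at most $r$ parts. We write $\cS^\delta_\bm$ and $M(\bm)$ for the corresponding modules of symbols and generalized Verma modules. The constants $r$, $p$ and $\theta$ are as follows.
\[
\begin{array}{|c|c|c|c|c|}\hline
\g&n&r&\theta&p\\\hline
\mathfrak{sl}_{a+b},\ a\le b&ab&a&1&a+b\\
\mathfrak{sp}_{2a}&a(a+1)/2&a&1/2&a+1\\
\mathfrak{so}_{2a}&a(a-1)/2&\lfloor a/2\rfloor&2&2a-2\\
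\mathfrak{so}_{n+2}&n&2&(n-2)/2&n\\
E_6&16&2&3&12\\
E_7&27&3&4&18\\\hline
\end{array}
\]
We identify a partition with its diagram. For $\bn\subset\bm$, set
\[
c(i,j)=j-1-\theta(i-1),\qquad(a)_{\bm/\bn}=\prod_{(i,j)\in\bm/\bn}\bigl(a+c(i,j)\bigr),\qquad(a)_\bm=(a)_{\bm/\varnothing}.
\]
We use two known results. Identify $\g_1$ with $\g_{-1}^*$ by a suitable multiple of the Killing form, so that $Z\in\g_1$ defines a derivation $\partial_Z$ of $\cP$.
\begin{itemize}
\item[(FK)] \emph{The Faraut--Kor\'anyi formula} \cite{FK}. The operator $S_\alpha$ on $M_\alpha=\cP$ which equals $(\alpha)_\bm$ on $\cP_\bm$ satisfies $S_\alpha Z=\partial_ZS_\alpha$. In other words, it expresses the contravariant form in terms of the Fischer product.
\item[(P)] \emph{The Pieri rule} (Enright and Wallach, see \cite[Section~4.3]{GH}). The product $\cP_1\cP_\bn$ is the sum of all the $\cP_\bm$ such that $\bm/\bn$ is one box.
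\end{itemize}
The $\cP_\bm$ are the eigenspaces of the real operator $S_\alpha$ for generic real $\alpha$. So they are defined over $\bR$, and our results on densities hold for real sections as well.

By (P), the ideal generated by $\cP_\bn$ is $I_\bn=\bigoplus_{\bm\supset\bn}\cP_\bm$. Moreover,
\begin{equation}\label{contain}
\Hom_{\g_0}(\cP_\bm,\cP\otimes\cP_\bn)\ne0\iff\bn\subset\bm .
\end{equation}
Indeed, a nonzero morphism forces $-\sum(m_i-n_i)\gamma_i$ to be a weight of $\cP$, and these weights have nonpositive scalar products with each $\gamma_i$. The left side of \eqref{contain} says that there is a nonzero $(\g_{-1}\oplus\g_0)$-invariant differential operator $\cS_\bm^\delta\to\cS_\bn^\delta$.

Derivations are adjoint to multiplications for the Fischer product. So (FK) and (P) show that $Z$ acts on $\cP_\bm\subset M_\alpha$ by
\begin{equation}\label{action}
Z=\sum_{\bm/\bn\text{ one box}}(\alpha)_{\bm/\bn}\,\pi_\bn\partial_Z,
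\end{equation}
where $\pi_\bn$ is the projection on $\cP_\bn$, and no $\pi_\bn\partial_Z$ vanishes on $\cP_\bm$ for all $Z$. The removable boxes of a partition have distinct contents. Hence the invariant operators of positive order on $\cF^\lambda$ have as symbols exactly the $\cP_\ba$ for which $\ba$ is a rectangle whose last box has content $-\alpha$.

\subsection{Balanced diagrams}

Fix $x\in\bR$. To a partition $\bm$, extended by zeros, we attach the sequence $z(\bm)$ given by
\[
z_i=m_i+\frac{x-1}2-\theta(i-1),\qquad i\ge1 .
\]
Note that $z_i-z_{i+1}\ge\theta$, and that the class of $z_i$ modulo $\bZ$ does not depend on $\bm$. We write $\bn\sim\bm$ if the multisets $\{|z_i(\bn)|\}$ and $\{|z_i(\bm)|\}$ are equal.

\begin{Definition}
A skew diagram $\bm/\bn$ is \emph{balanced} if the multiset of its contents is invariant under $c\mapsto-x-c$.
\end{Definition}

The word is borrowed from a similar notion for the blocks of the Brauer algebra \cite{CDM}. For $\bn\subset\bm$, the identity
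\[
\sum_i\bigl(e^{uz_i(\bm)}-e^{uz_i(\bn)}\bigr)=2\sinh(u/2)\sum_{(i,j)\in\bm/\bn}e^{u(c(i,j)+x/2)}
\]
shows, on taking even parts in $u$, that $\bm/\bn$ is balanced if and only if $\bn\sim\bm$.

Let $m'_j$ be the length of the $j$th column of $\bm$, and define
\begin{equation}\label{Cm}
C_\bm(x)=\prod_{(i,j)\in\bm}\bigl(x+c(i,m_i)+c(m'_j,j)\bigr).
\end{equation}
This is a version of the factor $C^+$ in the theory of $BC$-symmetric polynomials \cite{Rai}. We denote by $b(\bm)$ its order of vanishing at $x$.

Call \emph{holes} of $\bm$ the numbers $z_h-\ell$ with $1\le\ell\le m_h-m_{h+1}$. These are pairwise distinct. A real number $v<z_1$ is a hole if and only if $z(\bm)$ has no term in $(v-\theta,v]$ and $z_h-v\in\bZ$, where $h$ is the number of terms greater than $v$. Call a term $u$ of $z(\bm)$ \emph{active} if $u>0$ and $-u$ is a hole. The factor of \eqref{Cm} indexed by $(i,j)$ equals $z_i+z_h-\ell$, with $h=m'_j\ge i$ and $\ell=m_h-j+1$. Therefore $b(\bm)$ is the number of active terms.

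The description of holes shows that a term $u>0$ is active if and only if
\begin{equation}\label{active}
\#\{j:\ u\le|z_j|<u+\theta\}=1\qquad\text{and}\qquad 2u-\theta\,\#\{j:\ |z_j|<u\}\in\bZ .
\end{equation}
These conditions depend only on the multiset $\{|z_j|\}$.

Now fix $\bm$. For a balanced diagram $\bm/\bn$, let $f(\bn)$ be the number of active terms of $z(\bm)$ which are not terms of $z(\bn)$, that is, which occur in $z(\bn)$ with the opposite sign. We have $f(\bm)=0$ and $f(\bn)\le b(\bm)$.

\begin{Lemma}\label{comb}
Let $\bm/\bn$ be balanced and nonempty. Then
\begin{enumerate}
\item[(a)] $f(\bn)\ge1$;
\item[(b)] there is a partition $\bl$ with $\bn\subset\bl\subset\bm$ and $b(\bl)\le b(\bm)-f(\bn)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Let $i$ and $h$ be the first and the last nonempty rows of $\bm/\bn$, and let $j=n_h+1$. The largest and the smallest contents are $c(i,m_i)$ and $c(h,j)$, so their sum is $-x$. Since $m_{h+1}=n_{h+1}<j\le m_h$, we have $m'_j=h$. Thus the factor $(i,j)$ of \eqref{Cm} vanishes and $z_i(\bm)$ is active. The same equality reads $z_h(\bn)=-z_i(\bm)$.

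(b) Let $g$ be the number of positive terms of $z(\bn)$, and put $\bl=(m_1,\dots,m_g,n_{g+1},n_{g+2},\dots)$. The positive terms of $z(\bl)$ are terms of $z(\bm)$. Its other terms are those of $z(\bn)$, with the same indices.

Let $u$ be active for $\bl$. Then $u$ is a term of $z(\bm)$, and by the description of holes, $-u$ is a hole of $\bn$. So $-u$ is not a term of $z(\bn)$. As $\bn\sim\bm$, it follows that $u$ is a term of $z(\bn)$. It is then active for $\bn$, and by \eqref{active} it is active for $\bm$. Hence the active terms for $\bl$ are among the $b(\bm)-f(\bn)$ active terms for $\bm$ which occur in $z(\bn)$.
\end{proof}

\subsection{Invariant operators and central elements}

We first reduce to \emph{tube type}, that is, to the case $2\omega=\sum\gamma_i$. If $\g$ is not of tube type, the simple roots occurring in $\gamma_r$ generate a subalgebra $\g'$ of tube type with the same $r$, $\theta$ and $\gamma_i$. It is $\mathfrak{sl}_{2r}$, $\mathfrak{so}_{4r}$ or $\mathfrak{so}_{10}$. A vector of weight $-\sum m_i\gamma_i$ in $\cP\otimes\cP$ involves only $\g'_{-1}$, and the other simple root vectors kill it for weight reasons. Also, the intersection of $\cP_\bn$ with $S(\g'_{-1})$ is the component of type $\bn$ for $\g'$. Looking at highest weight vectors, we see that the singular maps from $\cP_\bm$ to $M_\alpha\otimes M_\beta$ or to $M(\bn)$, and their symbols, are the same for $\g$ and for $\g'$, with the same $\alpha$ and $\beta$.

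Until the end of the proof of Theorem~\ref{main}, we therefore assume that $\g$ is of tube type. Let $\rho$ be the half-sum of positive roots. We have $\langle\rho,\gamma_i^\vee\rangle=1+2\theta(i-1)$. So the highest weight of $M(\bm)$, shifted by $\rho$, is
\[
\Lambda(\bm)=\rho_0-\sum_{i=1}^rz_i(\bm)\gamma_i ,
\]
where $\rho_0$ is the component of $\rho$ orthogonal to the $\gamma_i$. For $M_t(\bm)$, add $t/2$ to each $z_i$.

\begin{Lemma}\label{link}
\begin{enumerate}
\item[(a)] If $\Hom_\g(M(\bm),M(\bn))\ne0$, then $\bm/\bn$ is a balanced skew diagram.
\item[(b)] Fix $\bm$ and an integer $L$. There is an element $\Phi$ of the center of $\bA\otimes U(\g)$ which acts on $M_t(\bn)$ by $tf(\bn)+O(t^L)$ whenever $\bm/\bn$ is balanced.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (a), the inclusion $\bn\subset\bm$ follows from \eqref{contain}. We must show that $\bn\sim\bm$.

\emph{Classical algebras.} Up to order and signs, the standard coordinates of $\Lambda(\bm)$ are:
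\begin{itemize}
\item the $\pm z_i$ for $\mathfrak{sl}_{2r}$, the $2z_i$ for $\mathfrak{sp}_{2r}$, and the $z_i\pm\frac12$ for $\mathfrak{so}_{4r}$;
\item $z_1\pm z_2$ followed by constants for $\mathfrak{so}_{n+2}$.
\end{itemize}
In each case their even power sums generate all the symmetric polynomials in $z_1^2,\dots,z_r^2$. By the Harish-Chandra isomorphism, each such polynomial is the eigenvalue of a central element. This proves (a).

For (b), choose an even polynomial $\varphi$ such that $\varphi(u+s)=-s+O(s^L)$ at each active term $u$ of $z(\bm)$, and $\varphi(u+s)=O(s^L)$ at the other terms $u=z_i(\bm)$, $i\le r$. These conditions are compatible by \eqref{active}. The central element with eigenvalue $\sum_{i\le r}\varphi(z_i)$ acts on $M_t(\bn)$ by $\frac t2(2f(\bn)-b(\bm))+O(t^L)$. Add $b(\bm)t/2$ to it.

\emph{The algebra $E_7$.} Here the center no longer separates the classes of $\sim$. If $x\notin\bZ$, then $M(\bn)$ is irreducible and no nonempty diagram is balanced, so there is nothing to prove. Let $x\in\bZ$.

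Let $\tau_1,\dots,\tau_7$ be the simple roots in Bourbaki's numbering, of squared length $2$, and let $\mathsf W$ be the Weyl group. The orthogonal complement of $\mathfrak a=\langle\gamma_1,\gamma_2,\gamma_3\rangle$ is spanned by $J=\{\tau_2,\tau_3,\tau_4,\tau_5\}$, of type $D_4$. The elements of $\mathsf W$ preserving $J$ fix $\rho_0$, and induce on $\mathfrak a$ exactly the signed permutations of the $\gamma_i$. Thus
\begin{equation}\label{E7}
\bn\sim\bm\iff\Lambda(\bn)=w\Lambda(\bm)\ \text{ for some $w\in\mathsf W$ with $wJ=J$}.
\end{equation}
Put $\Lambda=\Lambda(\bm)$, and call singular the positive roots orthogonal to it. They lie in $\g_1$ and are pairwise orthogonal, because $\Lambda$ is regular for $\g_0$. Through $w\Lambda\mapsto\nu=w^{-1}\omega$, the generalized Verma modules with this central character correspond to the weights $\nu$ of the $56$-dimensional representation which are orthogonal to no singular root, taken modulo the stabilizer of $\Lambda$.

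Suppose there are at least two singular roots $\sigma_1,\sigma_2$. The weights orthogonal to neither are the eight weights $\frac12(\pm\sigma_1\pm\sigma_2\pm\sigma_3)$, for a third orthogonal root $\sigma_3$. So there are at most two modules, with parameters $\Lambda$ and $-w_0\Lambda$, where $w_0$ is the longest element for $E_6$. Since $-w_0\in\mathsf W$ preserves $J$, we get (a). For (b), there is at most one $\bn\neq\bm$ to consider, and we take $\Phi=tf(\bn)(\Omega-\kappa_\bm)/(\kappa_\bn-\kappa_\bm)$, or $\Phi=0$ if there is none.

Suppose from now on that there is at most one singular root $\sigma$. If $\sigma\in\mathfrak a$, then $\sigma=\gamma_i$ and $z_i=0$ is not active. So there is a linear form $\varphi$ with $\varphi(\sigma)=0$, $\varphi(\gamma_i)=1$ if $z_i$ is active, and $\varphi(\gamma_i)=0$ otherwise. It is invariant under the stabilizer of $\Lambda$. By interpolation on $\mathsf W\Lambda$ and averaging, some $\mathsf W$-invariant polynomial equals $\varphi(v)+O(|v|^L)$ at $\Lambda+v$. The parameter of $M_t(\bn)$ is conjugate to $\Lambda-\frac t2\sum\varepsilon_i\gamma_i$, where the $\varepsilon_iz_i(\bm)$ are the terms of $z(\bn)$. We conclude (b) as in the classical case.

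It remains to prove (a). We may assume that $\Lambda(\bm)$ and $\Lambda(\bn)$ are conjugate to the same dominant weight $\Lambda^+$. We now write $\sigma$ for the simple root orthogonal to $\Lambda^+$, if there is one. If $w\Lambda(\bm)=\Lambda^+$, then $wJ$ is a \emph{frame}: four roots forming a diagram $D_4$, each with scalar product $1$ with $\Lambda^+$. By \eqref{E7}, we are done if the frames of $\bm$ and $\bn$ agree up to the reflection $s_\sigma$.

Each root of a frame is a simple root $\tau_i\ne\sigma$, or a sum $\tau_i+\sigma$ with $\tau_i$ adjacent to $\sigma$, and the four indices $i$ are distinct. Two of these roots are joined if the $\tau_i$ are adjacent, or if both $\tau_i$ are adjacent to $\sigma$ and exactly one of the two roots involves $\sigma$. There are no other edges. Unless $\sigma=\tau_4$, the central root must therefore have index $4$, and the frame is unique up to $s_\sigma$. If $\sigma=\tau_4$, there are at most two frames up to $s_\sigma$:
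\[
J_1=\{\tau_3,\ \tau_1,\ \tau_2+\sigma,\ \tau_5+\sigma\},\qquad J_2=\{\tau_5,\ \tau_6,\ \tau_2+\sigma,\ \tau_3+\sigma\}.
\]
We show that no nonzero morphism links a module of frame $J_1$ and a module of frame $J_2$. The roots orthogonal to $\sigma$ form a system $D_6$, whose simple roots $\epsilon_1-\epsilon_2,\dots,\epsilon_5-\epsilon_6,\epsilon_5+\epsilon_6$ are, in this order,
\[
\tau_2+\tau_3+\sigma,\quad\tau_1,\quad\tau_3+\tau_5+\sigma,\quad\tau_6,\quad\tau_2+\tau_5+\sigma,\quad\tau_7 .
\]
The weights $\nu$ not orthogonal to $\sigma$ are the $\pm\frac12\sigma\pm\epsilon_j$. So the twelve generalized Verma modules are labelled by the $\pm\epsilon_j$. Up to a constant, the grading element acts on the top of such a module by $\langle\Lambda^+,\pm\epsilon_j\rangle$. This number decreases strictly along the chain
\[
\epsilon_1,\ \dots,\ \epsilon_5,\ \{\epsilon_6,-\epsilon_6\},\ -\epsilon_5,\ \dots,\ -\epsilon_1 .
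\]
By a theorem of Enright and Shelton \cite{ES}, see also \cite{BH}, this block of the parabolic category $\mathcal O$ is equivalent to the regular block for $(D_6,D_5)$, and generalized Verma modules correspond to one another. The latter block is that of conformal geometry in dimension $10$. Its nonzero morphisms between distinct generalized Verma modules link the neighbours in the chain, and $\epsilon_j$ with $-\epsilon_j$ for $j\le5$, and nothing else \cite{BC,ESl}. Such morphisms go from a lower top degree to a higher one, so the equivalence respects the labels, up to exchanging $\pm\epsilon_6$.

Now $\nu=w\omega$ is orthogonal to the frame $wJ$. The span of $J_1$ contains the first three simple roots of $D_6$, which forces $j\in\{5,6\}$. The span of $J_2$ contains the third, fourth and fifth, which forces $j\in\{1,2\}$. No morphism links these two groups.
\end{proof}

\section{Critical values and resonances on densities}\label{s4}

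\subsection{An upper bound for the order of the pole}

Fix $\bm$, $\alpha$ and $\beta$. Let $\cI$ be the set of $\bn\subset\bm$ such that $\bm/\bn$ has no box of content $-\alpha$. Since $\theta>0$, boxes of equal content are totally ordered by the product order. So $\cI=\{\bn:R\subset\bn\subset\bm\}$, where $R$ is the largest rectangle in $\bm$ whose last box has content $-\alpha$, or $R=\varnothing$ if there is none.

By \eqref{action}, $N=\bigoplus_{\bn\in\cI}\cP_\bn$ is a direct summand of the $\mathfrak p$-module $\bigoplus_{\bn\subset\bm}\cP_\bn\subset M_\alpha$. We define $X_t$ with this $N$. By \eqref{contain}, a quantization exists on $\cS_\bm^\delta$ if and only if one exists with values in $X_0$. Let $q_t$ be the generic quantization on $\cP_\bm$, and let $e(\bm)\ge0$ be the order of its pole at $t=0$. Put
\[
f^*=\max\{f(\bn):\ \bn\in\cI,\ \bn\sim\bm\}.
\]

\begin{Proposition}\label{upper}
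We have $e(\bm)\le f^*$. If $f^*\geq1$ and a quantization exists on $\cS_\bm^\delta$, then $e(\bm)<f^*$.
\end{Proposition}
\begin{proof}
We first show that $X_\bA$ is a direct sum of submodules indexed by the classes of $\sim$, each filtered by the $M_\bA(\bn)$ of its class. We add the components of $N$ one at a time, by increasing degree.

Let $\cP_\bn$ be the next component. Write the submodule already treated as $Y\oplus Y'$, where $Y$ is the summand of the class of $\bn$. The generic quantization on $\cP_\bn$ is $\iota+y+y'$, with $y$ and $y'$ valued in $Y\otimes\bK$ and $Y'\otimes\bK$. Since $\g_1(y+y')=-\g_1\iota$ is regular, so are $\g_1y$ and $\g_1y'$. By Lemmas~\ref{pole} and \ref{link}(a), $y'$ is regular. As $\g_1(\iota+y')=-\g_1y$ has values in $Y$, the image of $\iota+y'$ generates with $Y$ a submodule complementary to $Y'$. This completes the induction.

Hence the projector $\Pi$ of $X_\bK$ onto the sum of the $M_\bK(\bn)$ with $\bn\sim\bm$ preserves $X_\bA$. Let $F:\cP_\bm\to X_0$ be a $\g_0$-morphism with symbol the identity, for instance $\iota$, regarded as constant in $t$. Then
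\[
\Pi F=q_t+\sum_{\bn\in\cI,\ \bn\sim\bm,\ \bn\ne\bm}w_\bn ,
\]
where $w_\bn$ has values in $M_\bK(\bn)$. Take $\Phi$ as in Lemma~\ref{link}(b), with $L\ge2$ larger than the orders of the poles of all the $w_\bn$, and put
\[
\Psi=\prod_{j=1}^{f^*}(\Phi-jt).
\]
For each $\bn$ in the sum, $1\le f(\bn)\le f^*$ by Lemma~\ref{comb}(a), so $\Psi$ acts on $M_t(\bn)$ by $O(t^L)$. On $M_t(\bm)$ it acts by a function $\psi(t)$ vanishing to order exactly $f^*$. Therefore
\[
\psi(t)\,q_t\equiv\Pi\Psi F\pmod{tX_\bA}.
\]
The right hand side is regular, so $e(\bm)\le f^*$.

If a quantization exists, take it for $F$. At $t=0$ it extends to a morphism $M(\bm)\to X_0$, so $\Psi F=\psi(0)F$ there. This is zero when $f^*\ge1$. Then $\psi(t)q_t$ vanishes at $t=0$, and $e(\bm)<f^*$.
\end{proof}

\subsection{Explicit formula}

For a polynomial $F(\xi,\eta)$, let $[F]_{\ba,\bb}$ be its component in $\cP_\ba\otimes\cP_\bb$. The map $P\mapsto P(\xi+\eta)$ is adjoint to the product. So $P\mapsto[P(\xi-\eta)]_{\ba,\bb}$ is nonzero on $\cP_\bm$ if and only if $\cP_\bm\subset\cP_\ba\cP_\bb$, which forces $\ba,\bb\subset\bm$. For $P\in\cP_\bm$, define
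\begin{equation}\label{G}
G_{\alpha,\beta}(P)=\sum_{\ba,\bb\subset\bm}(\alpha)_{\bm/\ba}\,(\beta)_{\bm/\bb}\,[P(\xi-\eta)]_{\ba,\bb}\ \in\ M_\alpha\otimes M_\beta .
\end{equation}
Up to normalization, this is the operator of Peng and Zhang \cite{PZ}. The value of its symbol is essentially Nakahama's top term \cite[Section~8]{Nak}. We include a proof, because Proposition~\ref{upper} makes it short.

\begin{Proposition}\label{formula}
The map $G_{\alpha,\beta}$ is singular, and its symbol is $C_\bm(\alpha+\beta)$ times the identity. In particular $q_t=G_{\alpha,\beta+t}/C_\bm(x+t)$.
\end{Proposition}
\begin{proof}
For generic parameters, $G_{\alpha,\beta}(P)=(\alpha)_\bm(\beta)_\bm(S_\alpha\otimes S_\beta)^{-1}P(\xi-\eta)$. Since $P(\xi-\eta)$ is killed by $\partial_Z\otimes1+1\otimes\partial_Z$, the map is singular by (FK). This extends to all parameters by continuity.

By Schur's lemma, the symbol is a scalar $\chi(\alpha,\beta)$. It is a polynomial, monic of degree $|\bm|$ in $\beta$, as one sees from the term $\bb=\varnothing$. Fix a real $\alpha$ with $(\alpha)_\bm\ne0$. The term $\ba=\varnothing$ is $(\alpha)_\bm P(-\eta)$, so $G_{\alpha,\beta}$ never vanishes. Hence the multiplicity of a root $\beta$ of $\chi(\alpha,\cdot)$ is the order of the pole of $q_t$ there. A pole forces an equality of Casimir eigenvalues, so the roots are real. By Proposition~\ref{upper}, the multiplicity is at most $f^*\le b(\bm)$. Thus $\chi(\alpha,\cdot)$ divides $C_\bm(\alpha+\cdot)$. Both are monic of degree $|\bm|$, so they are equal. The equality extends to all $\alpha$.
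\end{proof}

\begin{Proposition}\label{lower}
We have $e(\bm)=f^*$.
\end{Proposition}
\begin{proof}
Let $o(\bb)$ be the number of boxes of $\bb$ with content $-\beta$. For $\bl\in\cI$, put
\[
H(\bl)=\max\{o(\bb):\ \cP_\bl\subset I_R\cP_\bb\}.
\]
For $\ba\subset\bl$, we have $(\alpha)_{\bl/\ba}\ne0$ if and only if $R\subset\ba$. The terms of \eqref{G} lie in independent subspaces. So, on $\cP_\bl$, the map $G_{\alpha,\beta+t}$ vanishes at $t=0$ to order exactly $o(\bl)-H(\bl)$. Proposition~\ref{formula}, applied to $\bl$, gives
\[
e(\bl)=b(\bl)-o(\bl)+H(\bl).
\]
Each $I_R\cP_\bb$ is an ideal, so $H(\bl)\le H(\bm)$ by (P). As $e(\bl)\ge0$, we obtain
\begin{equation}\label{ineq}
e(\bm)\ \ge\ e(\bm)-e(\bl)\ \ge\ b(\bm)-b(\bl)-\bigl(o(\bm)-o(\bl)\bigr).
\end{equation}
Now let $\bn\in\cI$ with $\bn\sim\bm$ and $\bn\neq\bm$. The diagram $\bm/\bn$ has no box of content $-\alpha$. Being balanced, it has none of content $-x+\alpha=-\beta$. For the partition $\bl$ of Lemma~\ref{comb}(b), we thus have $\bl\in\cI$ and $o(\bl)=o(\bm)$. Then \eqref{ineq} gives $e(\bm)\ge f(\bn)$. Hence $e(\bm)\ge f^*$, and Proposition~\ref{upper} gives the equality.
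\end{proof}

\subsection{Main result}

\begin{Theorem}\label{main}
Let $\g$ be any IFFT-algebra with no complex structure, let $\bm$ be a partition with at most $r$ parts, and let $\alpha,\beta,x$ be given by \eqref{param}.

\smallskip\noindent
{\rm(1)} The following are equivalent:
\begin{enumerate}
\item[(i)] the quantization on $\cS^\delta_\bm$ exists and is unique;
\item[(ii)] $C_\bm(x)\ne0$;
\item[(iii)] no nonempty diagram $\bm/\bn$ is balanced;
\item[(iv)] there is no nonzero invariant operator $\cS^\delta_\bm\to\cS^\delta_\bn$ with $\bn\ne\bm$.
\end{enumerate}
{\rm(2)} Suppose that $\delta$ is critical, that is, $C_\bm(x)=0$. The following are equivalent:
\begin{enumerate}
\item[(a)] a quantization exists on $\cS^\delta_\bm$;
\item[(b)] every nonempty balanced diagram $\bm/\bn$ has a box of content $-p\lambda$;
\item[(c)] Michel's condition {\rm(M)} holds for $\cB=\cS_\bm^\delta$;
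\item[(d)] $G_{\alpha,\beta+t}/C_\bm(x+t)$ has a limit as $t\to0$.
\end{enumerate}
In that case, the limit in {\rm(d)} is a quantization.
\end{Theorem}
\begin{proof}
(1) We have (ii)$\Rightarrow$(iii) by Lemma~\ref{comb}(a), and (iii)$\Rightarrow$(iv) by Lemma~\ref{link}(a). Assume (iv). Existence follows from Lemma~\ref{pole}. The difference of two quantizations has zero symbol, so, if nonzero, it would induce a nonzero morphism from $M(\bm)$ to an $M(\bn)$ of lower degree. This gives (i).

Finally, suppose that $C_\bm(x)=0$. The map $G_{\alpha+s,\beta-s}$ is a nonzero polynomial in $s$, and is singular with zero symbol for each $s$. Its lowest nonzero coefficient is a singular map $\cP_\bm\to M_\alpha\otimes M_\beta$ with zero symbol. It can be added to any quantization, so (i) fails.

(2) By Lemma~\ref{comb}(a), condition (b) says that $f^*=0$. By Propositions~\ref{formula} and \ref{lower}, it is equivalent to (d). Clearly (d) implies (a). If (a) held with $f^*\ge1$, Proposition~\ref{upper} would give $e(\bm)<f^*$, contradicting Proposition~\ref{lower}. So (a), (b) and (d) are equivalent.

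By Section~\ref{s31}, condition (M) asks for a rectangle $\ba\subset\bm$, whose last box has content $-\alpha$, which is contained in no $\bn\ne\bm$ receiving a nonzero invariant operator from $\cS_\bm^\delta$. Such $\bn$ exist by (1). If some rectangle works, then the largest one, $R$, does. So (c) says that none of these $\bn$ belongs to $\cI$. This follows from (b) by Lemma~\ref{link}(a), and it implies (d) by Lemma~\ref{pole}.
\end{proof}

On the whole space of symbols, the test becomes very short.

\begin{Corollary}
A quantization exists on all the symbols of weight $\delta$ if and only if every balanced skew diagram made of one or two boxes, within the first $r$ rows, has a box of content $-p\lambda$.
\end{Corollary}
\begin{proof}
The condition is necessary by Theorem~\ref{main}. Conversely, let $\bm/\bn$ be balanced and nonempty. If its boxes of largest and smallest contents lie in different rows and different columns, they form by themselves a balanced skew diagram. Otherwise $\bm/\bn$ is a segment of a row or of a column, and its middle box or two middle boxes form one. In both cases $\bm/\bn$ has a box of content $-p\lambda$.
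\end{proof}

\subsection{Examples}

\emph{The projective case.} Here $\bm=(k)$ and $p=n+1$. The last $l$ boxes are balanced for $\delta=1+\frac{2k-l-1}{n+1}$. Their contents give the resonances $\lambda=\frac{1-h}{n+1}$ with $k-l<h\le k$, as in \cite{LO,Lec}.

\emph{The conformal case.} Michel's module $\cS^\delta_{k,s}$ corresponds to $\bm=(k-s,s)$. The last $d$ boxes of the first row, the last $g$ boxes of the second row, and the last $\ell$ boxes of both rows are balanced when $\delta$ equals, respectively,
\[
1+\frac{2(k-s)-d-1}n,\qquad\frac{2s+1-g}n,\qquad\frac12+\frac{k-\ell}n .
\]
The box $(1,h)$ gives $\lambda=\frac{1-h}n$, and the box $(2,j)$ gives $\lambda=\frac{n-2j}{2n}$. These are the values of \cite[Theorem~4.9]{Mic}.

\emph{A critical shift without resonance.} Let $r\ge3$, $\bm=(3,2,1)$ and $x=2\theta-2$. The box $(2,2)$, of content $1-\theta$, is balanced. So is the pair of boxes $(1,3)$ and $(3,1)$, of contents $2$ and $-2\theta$. These two diagrams have no content in common. Thus $\cS^\delta_{(3,2,1)}$ has no quantization for any $\lambda$ when $\delta=1-\frac{2\theta-2}p$. For the Grassmannian of $3$-planes in $\bR^6$ this is $\delta=1$, and for $E_7$ it is $\delta=\frac23$.

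\section{A counterexample for vector bundles}\label{s5}

Let $\g$ be the conformal algebra of the Euclidean space $\bR^n$, $n\ge5$. Take $V=W=\g_{-1}$ and $\delta=0$, so that the operators act on vector fields of weight $\lambda$. Repeated indices are summed. For $u\in\bR^3\setminus\{0\}$ and a vector field $X$, put
\[
(D^u_XY)^j=u_1X^i\partial_iY^j+u_2X^j\partial_iY^i+u_3X^i\partial_jY^i .
\]
The principal symbols of the operators $D_X^u$ form a submodule $\cB_u\subset\cS_1^0$ isomorphic to the module of vector fields. The conformal Killing operator maps it nontrivially to the trace-free symmetric endomorphisms, which lie in $\cS_0^0$. So the conjecture applies to every $\cB_u$.

\begin{Proposition}\label{counter}
A quantization exists on $\cB_u$ if and only if
\[
n(1-\lambda)u_2+(2-n\lambda)u_3=0 .
\]
Consequently, part 2 of \cite[Conjecture~5.1]{Mic} is false.
\end{Proposition}
\begin{proof}
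By the invariant theory of $\mathfrak{so}(n)$, the candidates invariant under $\g_{-1}\oplus\g_0$ are the maps $(X,Y)\mapsto D^u_XY+D^v_YX$ with $v\in\bC^3$. Their defect of invariance under $\g_1$ commutes with translations, so it can be tested at the origin.

In the coordinates $y$, let $Z=(\xi\cdot y)y-\frac12|y|^2\xi\in\g_1$. For $Y$ of weight $\lambda$, the Lie derivative $L_ZY$ vanishes at the origin, and there
\[
-\partial_i(L_ZY)^j=(1-n\lambda)\xi_iY^j+(\xi\cdot Y)\delta_{ij}-Y^i\xi_j .
\]
The same holds for $X$ with $\lambda=0$. Put $T_1=(\xi\cdot X)Y$, $T_2=(\xi\cdot Y)X$ and $T_3=(X\cdot Y)\xi$. These trilinear expressions are independent. Up to a sign, the defect is
\begin{align*}
&u_1\bigl((1-n\lambda)T_1+T_2-T_3\bigr)+u_2\,n(1-\lambda)T_2+u_3\bigl(-T_1+T_2+(1-n\lambda)T_3\bigr)\\
&\qquad+v_1(T_1+T_2-T_3)+v_2\,nT_1+v_3(T_1-T_2+T_3).
\end{align*}
As $v$ varies, the second line runs over the span of $T_1$ and $T_2-T_3$. So the defect can be cancelled if and only if the coefficients of $T_2$ and $T_3$ in the first line add up to zero. This is the stated equation.

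Condition (M) depends on $\cB_u$ only through its isomorphism class, which is independent of $u$. But for $\lambda\ne1$, a quantization exists on $\cB_{(1,0,0)}$ and not on $\cB_{(0,1,0)}$.
\end{proof}

Both implications of the conjecture fail. On $\cB_{(1,0,0)}$, the Lie derivative is a quantization for every $\lambda$. Yet for irrational $\lambda$, the Casimir eigenvalues exclude any invariant operator of positive order on the source. For $\lambda=0$, the conformal Killing operator on the source fulfils (M), with $\cA$ the module of symbols of the first order operators that factor through it. Yet $\cB_{(0,1,0)}$ has no quantization. Note also that every real number $\lambda$ is the only resonance of some $\cB_u$.

\section{Prospects}

For densities, the existence and uniqueness problem is now solved for all IFFT-algebras. For arbitrary bundles, Theorem~\ref{bundles} reduces existence on the whole space of symbols of degree at most $k$ to a finite computation, but we have not obtained a closed list of the resonances. Proposition~\ref{counter} shows that, for an individual submodule, the answer depends on its position inside the isotypic component. It is therefore natural to look for such a list on whole isotypic components. Our upper bound on the order of the pole uses little besides central characters. The lower bound uses the ideals of $\cP$, and would need a substitute for the module $\cP\otimes V^*$. We have also left aside curved structures, for which it remains to decide which of the resonant quantizations found here have natural analogues.

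\begin{thebibliography}{99}\small
\bibitem{BC} B.D. Boe, D.H. Collingwood, A comparison theory for the structure of induced representations, I, \emph{J. Algebra} \textbf{94} (1985), 511--545; II, \emph{Math. Z.} \textbf{190} (1985), 1--11.
\bibitem{BH} B.D. Boe, M. Hunziker, Kostant modules in blocks of category $\mathcal O_S$, \emph{Comm. Algebra} \textbf{37} (2009), 323--356, arXiv:math/0604336.
\bibitem{BM} F. Boniver, P. Mathonet, IFFT-equivariant quantizations, \emph{J. Geom. Phys.} \textbf{56} (2006), 712--730, arXiv:math/0109032.
\bibitem{CS} A. \v Cap, J. \v Silhan, Equivariant quantizations for AHS-structures, \emph{Adv. Math.} \textbf{224} (2010), 1717--1734, arXiv:0904.3278.
\bibitem{CDM} A. Cox, M. De Visscher, P. Martin, The blocks of the Brauer algebra in characteristic zero, \emph{Represent. Theory} \textbf{13} (2009), 272--308.
\bibitem{DLO} C. Duval, P. Lecomte, V. Ovsienko, Conformally equivariant quantization: existence and uniqueness, \emph{Ann. Inst. Fourier} \textbf{49} (1999), 1999--2029.
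\bibitem{ESl} M. Eastwood, J. Slov\'ak, Semiholonomic Verma modules, \emph{J. Algebra} \textbf{197} (1997), 424--448.
\bibitem{ES} T.J. Enright, B. Shelton, Highest weight modules for Hermitian symmetric pairs of exceptional type, \emph{Proc. Amer. Math. Soc.} \textbf{106} (1989), 807--819.
\bibitem{FK} J. Faraut, A. Kor\'anyi, Function spaces and reproducing kernels on bounded symmetric domains, \emph{J. Funct. Anal.} \textbf{88} (1990), 64--89.
\bibitem{GH} W. Graham, M. Hunziker, Multiplication of polynomials on Hermitian symmetric spaces and Littlewood--Richardson coefficients, \emph{Canad. J. Math.} \textbf{61} (2009), 351--372, arXiv:math/0605691.
\bibitem{KN} S. Kobayashi, T. Nagano, On filtered Lie algebras and geometric structures I, \emph{J. Math. Mech.} \textbf{13} (1964), 875--907.
\bibitem{KP} T. Kobayashi, M. Pevzner, Differential symmetry breaking operators: II. Rankin--Cohen operators for symmetric pairs, \emph{Selecta Math.} \textbf{22} (2016), 847--911.
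\bibitem{Kro} J. Kroeske, \emph{Invariant bilinear differential pairings on parabolic geometries}, Ph.D. thesis, arXiv:0904.3311.
\bibitem{Lec} P. Lecomte, On the cohomology of $\mathfrak{sl}(m+1,\bR)$ acting on differential operators and $\mathfrak{sl}(m+1,\bR)$-equivariant symbol, \emph{Indag. Math.} \textbf{11} (2000), 95--114.
\bibitem{LO} P. Lecomte, V. Ovsienko, Projectively equivariant symbol calculus, \emph{Lett. Math. Phys.} \textbf{49} (1999), 173--196.
\bibitem{Mic} J.-P. Michel, Conformally equivariant quantization -- a complete classification, \emph{SIGMA} \textbf{8} (2012), 022.
\bibitem{Nak} R. Nakahama, Computation of weighted Bergman inner products on bounded symmetric domains and Parseval--Plancherel-type formulas under subgroups, \emph{SIGMA} \textbf{19} (2023), 049, arXiv:2207.11663.
\bibitem{PZ} L. Peng, G. Zhang, Tensor products of holomorphic representations and bilinear differential operators, \emph{J. Funct. Anal.} \textbf{210} (2004), 171--192.
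\bibitem{Rai} E.M. Rains, $BC_n$-symmetric polynomials, \emph{Transform. Groups} \textbf{10} (2005), 63--132.
\bibitem{Sch} W. Schmid, Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen R\"aumen, \emph{Invent. Math.} \textbf{9} (1969), 61--80.
\bibitem{Sil} J. \v Silhan, Conformally invariant quantization -- towards complete classification, arXiv:0903.4798.
\end{thebibliography}

\end{document}
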